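\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem*{hyp}{Inductive Hypothesis}

\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\centerline{\bf Primitive characters and the index of a subgroup in an $M$-group}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be an $M$-group, $H$ a subgroup of $G$ and $\varphi$ a primitive character of $H$. We show that $\varphi(1)$ divides $|G:H|$ whenever this index is odd. If $H$ has odd order, then even $\varphi(1)^2$ divides $|G:H|$.
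\end{abstract}

\section{Introduction}

Let $G$ be a finite group. An irreducible character of $G$ is \emph{monomial} if it is induced from a linear character of a subgroup, and \emph{primitive} if it is not induced from any proper subgroup. We call $G$ an \emph{$M$-group} if all its irreducible characters are monomial. Such a group is solvable, and its primitive characters are linear. A subgroup $H$ of $G$, on the other hand, may well have non-linear primitive characters, since Dade showed that every solvable group embeds in an $M$-group. Even a normal subgroup need not be an $M$-group \cite{D73}.

How far the position of $H$ in $G$ restricts its primitive characters has been studied for several kinds of subgroups. Isaacs \cite{I81,I84} dealt with subnormal subgroups, and Lewis \cite{L97} extended this as follows.

\begin{thm}[Lewis]\label{lewis}
Let $G$ be an $M$-group, $S$ a subnormal subgroup of $G$, and $H$ a Hall subgroup of $S$. If $\varphi\in\Irr(H)$ is primitive, then $\varphi(1)$ is a power of $2$. If $|G:S|$ is odd, then $\varphi(1)=1$.
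\end{thm}

Subgroups of prime power index were considered by Navarro \cite{N95}, and maximal subgroups by Lewis \cite{L96}. For an arbitrary subgroup $H$ of odd index the expected statement, which we know as a conjecture of Navarro, is that $\varphi(1)$ divides $|G:H|$. (This attribution and the scope of \cite{N95,L96} are given from memory. No proof below depends on them.)

The conjecture is the case $S=G$ of part (b) of our main result.

\begin{thmA}
Let $G$ be an $M$-group, $S$ a subnormal subgroup of $G$, and $H$ any subgroup of $S$. Let $\varphi\in\Irr(H)$ be primitive.
\begin{itemize}
\item[(a)] The odd part of $\varphi(1)$ divides $|S:H|$.
\item[(b)] If $|G:H|$ is odd, then $\varphi(1)$ divides $|S:H|$.
\item[(c)] If $|H|$ is odd, or if $|G:H|$ is a power of an odd prime, then $\varphi(1)^2$ divides $|S:H|$.
\end{itemize}
\end{thmA}

Theorem \ref{lewis} follows from (a) and (b), as $\varphi(1)$ divides $|H|$. The exponent in (c) is best possible (Remark \ref{sharp}).

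Theorem A also bears on Dornhoff's question whether normal subgroups of $M$-groups of odd order are $M$-groups. The answer is positive for groups of order $p^aq^b$ \cite{Lo} and for groups of Fitting height at most $3$ \cite{HH}. We do not settle that question. However, Huang and Hua \cite{HH} showed that a non-linear primitive character can induce irreducibly to an $M$-group of odd order, and part (c) limits how this can happen, with no assumption on the structure of the group.

\begin{corB}
Let $S$ be a subnormal subgroup of odd order in an $M$-group. If $\theta\in\Irr(S)$ is induced from a primitive character $\varphi$, then $\varphi(1)^3$ divides $\theta(1)$. In particular, every irreducible character of $S$ of cube-free degree is monomial.
\end{corB}

Behind the divisibility lies a statement about modules. For each odd prime $p$, the character $\varphi$ determines a symplectic $\F_pH$-module of order $\varphi(1)_p^2$, and the inclusion $H\le G$ determines an $\F_pH$-module of order $|G:H|_p$. We prove that every simple constituent of the first module is a composition factor of the second. The use of symplectic modules in this subject goes back to Isaacs \cite{I73} and Dade \cite{D81}, and the reductions of Section 4 are of the kind studied by Dade and Loukaki \cite{DL}.

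All groups below are finite and solvable, and all modules are finite. In Sections 2--4, $p$ is an odd prime and $\F=\F_p$. The stabilizer of a character $\theta$ in a group $K$ is written $K_\theta$.

\section{Symplectic modules}

We use the terminology of \cite{D81}. An $\F K$-module is \emph{symplectic} if it carries a non-degenerate $K$-invariant alternating form. It is \emph{anisotropic} if the form vanishes on no non-zero submodule, and \emph{hyperbolic} if it has a submodule $U$ with $U=U^\perp$. For any module $Y$ we write $\Hyp(Y)$ for the hyperbolic module $Y\oplus Y^*$. We need Theorem 3.2 of \cite{D81}.

\begin{thm}[Dade]\label{dade}
A symplectic $\F K$-module that is hyperbolic for a subgroup of $p$-power index in $K$ is hyperbolic for $K$.
\end{thm}

Let $Q$ be a $p'$-group, so that $\F Q$-modules are semisimple, and let $M$ be a symplectic $\F Q$-module. If $U\le U^\perp$ is a submodule, then
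\begin{equation}\label{split}
M\cong \Hyp(U)\perp U^\perp/U .
\end{equation}
If $M\perp\Hyp(Y)$ is hyperbolic, then so is $M$. For a self-dual simple $\F Q$-module $\alpha$, the $\alpha$-homogeneous component $M_\alpha$ is an orthogonal summand of $M$, and it is hyperbolic if $M$ is.

The next lemma is well known (compare \cite{D81}), but we shall use its proof.

\begin{lem}\label{mult}
Let $V$ be an anisotropic symplectic $\F H$-module that is a direct sum of $m\ge1$ copies of a simple module $X$. Then $X$ is self-dual and non-trivial, and $m\le2$. If $|H|$ is odd, then $m=1$.
\end{lem}

\begin{proof}
The form is non-degenerate on every simple submodule. So $X$ has a symplectic form $b$, which makes it self-dual and non-trivial. Let $u\mapsto\bar u$ be the adjoint map of $b$ on the field $k=\End_{\F H}(X)$. Then $V$ is isometric to $X^m$ with a form $\sum_i b(c_ix_i,y_i)$, where $c_i=\bar c_i\in k^\times$. The simple submodules are the sets $\{(u_1x,\dots,u_mx)\mid x\in X\}$ with $0\ne(u_i)\in k^m$. The form vanishes on such a submodule exactly when
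\begin{equation}\label{herm}
\textstyle\sum_i c_iu_i\bar u_i=0 .
\end{equation}
As $k$ is finite, $m=1$ if the adjoint map is not the identity, and $m\le 2$ in any case. If the adjoint map is the identity, then $X$ is a self-dual absolutely irreducible $kH$-module. A group of odd order has no such module other than the trivial one.
\end{proof}

We want to recognize $X$ from one constituent of its restriction to a Hall $p'$-subgroup. Fong characters (see \cite{I18}) do this. We need one that also retains the form.

\begin{lem}\label{fong}
Let $V$ and $X$ be as in Lemma \ref{mult}, and let $Q$ be a Hall $p'$-subgroup of $H$. There is a self-dual simple $\F Q$-module $\alpha$ that occurs exactly once in $X$, occurs in no other simple $\F H$-module, and is such that $V_\alpha$ is anisotropic.
\end{lem}

\begin{proof}
The facts on Brauer characters used here are in Chapters 8 and 10 of \cite{N98}. Let $\Gamma$ be the abelian group of automorphisms of the field of $|H|_{p'}$-th roots of unity generated by complex conjugation $\iota$ and by $\sigma:\varepsilon\mapsto\varepsilon^p$. It acts on the irreducible Brauer characters of each subgroup of $H$. Simple $\F H$-modules correspond to $\sigma$-orbits on $\IBr(H)$, and the length of an orbit is the degree of the endomorphism field. Choose $\beta$ in the orbit of $X$, and let $\Gamma_0$ be the Hall $p'$-subgroup of its stabilizer $\Gamma_\beta$.

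Fix a chief series $1=H_0<\dots<H_r=H$ and put $(W_0,\gamma_0)=(H,\beta)$. Let $W_i$ be the stabilizer in $W_{i-1}$ of an irreducible constituent of $\gamma_{i-1}$ on $W_{i-1}\cap H_i$, and let $\gamma_i\in\IBr(W_i)$ be the Clifford correspondent. The last pair $(W,\gamma)$ is unique up to $H$-conjugacy, and $\gamma^H=\beta$. Moreover $\gamma$ is homogeneous on each $W\cap H_i$. Going up this series, the degree of the constituent is unchanged at a $p$-factor, by Green's theorem, and is multiplied by a $p'$-number at a $p'$-factor. So $p\nmid\gamma(1)$.

By uniqueness, the stabilizer of $(W,\gamma)$ in $H\times\Gamma_0$ projects onto $\Gamma_0$. It contains $W$ as a normal subgroup. After conjugating the pair we may assume that a Hall $p'$-subgroup of this stabilizer lies in $Q\times\Gamma_0$. Then $Q\cap W$ is a Hall $p'$-subgroup of $W$, and the character
$$a=(\gamma_{Q\cap W})^Q$$
is fixed by $\Gamma_0$. It has degree $\beta(1)_{p'}$, and it is a summand of $\beta_Q$ by Mackey's formula. So the projective character $a^H$ contains the projective indecomposable character $\Phi_\beta$. Both have degree $|H|_p\,\beta(1)_{p'}$, by Fong's dimension formula, and therefore $a^H=\Phi_\beta$. Hence $a$ is irreducible, occurs once in $\beta_Q$, and occurs in no other member of $\IBr(H)$.

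Let $\alpha$ be the simple $\F Q$-module that belongs to $a$. It has the stated multiplicities. Since $X$ is self-dual, $\iota\sigma^i\in\Gamma_\beta$ for some $i$. For large $t$ its $p^t$-th power $\iota\sigma^{ip^t}$ lies in $\Gamma_0$, and so fixes $a$. Thus $\alpha$ is self-dual.

The stabilizer of $a$ in $\langle\sigma\rangle$ lies in that of $\beta$, because $a$ determines $\beta$, and it contains $\langle\sigma\rangle\cap\Gamma_0$. Hence $k'=\End_{\F Q}(\alpha)$ has $p$-power degree over $k$, which acts on $X_\alpha\cong\alpha$. The form $b$ is non-degenerate on $X_\alpha$, and its adjoint map on $k'$ extends the one on $k$. So it remains to see that \eqref{herm} has no non-zero solution in $k'$. This is clear if $m=1$. If $m=2$, the adjoint map is the identity on $k$, and $-c_1/c_2$ is not a square in $k$. Both statements pass to the extension $k'$ of odd degree.
\end{proof}

We close this section with the module that measures an index. By a \emph{series} of $K$ we mean a chain $1=S_0\le\dots\le S_n=K$ of normal subgroups of $K$ whose factors are abelian of square-free exponent. For $J\le K$, let $\Delta(K,J)$ be the direct sum of the Sylow $p$-subgroups of the groups
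$$S_i/(J\cap S_i)S_{i-1}.$$
It is an $\F J$-module of order $|K:J|_p$. Its composition factors are those supplied by a series of $K$ less those supplied by a series of $J$, so they do not depend on the series. We write $Y\preceq Y'$ if no simple module occurs more often in $Y$ than in $Y'$. For $J\le T\le K$ we have, as far as composition factors are concerned,
\begin{equation}\label{add}
\Delta(K,J)=\Delta(K,T)\oplus\Delta(T,J).
\end{equation}
If $J$ is normal in $K$, a series through $J$ shows that the composition factors of $\Delta(K,J)$ are trivial. By \eqref{add} the same holds if $J$ is subnormal.

\section{Characters of prime power degree}

In this section $Q$ is a Hall $p'$-subgroup of $K$. We attach symplectic $\F Q$-modules to the irreducible characters of $K$ of $p$-power degree.

We first recall the form of \cite[\S2]{I73}. Let $D\unlhd K$ and $\eta\in\Irr(D)$, and let $x,y\in K_\eta$ commute modulo $D$. If $\tilde\eta$ extends $\eta$ to $D\langle x\rangle$, then $\tilde\eta^{\,y}=\lambda\tilde\eta$ for a linear character $\lambda$ of $D\langle x\rangle/D$, and we put $\langle x,y\rangle_\eta=\lambda(x)$. This pairing is alternating, and multiplicative in each variable. Suppose that $I/D$ is an abelian subgroup of $K_\eta/D$. Then $\eta$ extends to $I$ exactly when the form vanishes on $I/D$. In general, if $R/D$ is the radical of the form, every member of $\Irr(I\mid\eta)$ has degree $|I:R|^{1/2}\eta(1)$.

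The form is unchanged by the Clifford correspondence, because an extension of a Clifford correspondent induces to an extension of the induced character. It is also preserved by isomorphisms of character triples that commute with conjugation. All isomorphisms of triples below, including the standard one to a triple with a central subgroup, are of this kind.

Now let $D\le S$ be normal in $K$, with $S/D$ abelian of square-free exponent. Let $\eta\in\Irr(D)$ be $Q$-invariant and lie under some $\theta\in\Irr(S)$ of $p$-power degree. Put $I=S_\eta$, and let $R/D$ be the radical of the form on $I/D$. Since $\theta(1)/\eta(1)=|S:I|\,|I:R|^{1/2}$, both $S/I$ and $I/R$ are elementary abelian $p$-groups. Having identified the $p$-th roots of unity with $\F$ once and for all, we obtain a symplectic $\F Q$-module
$$M(S,\eta)=I/R\perp\Hyp(S/I)$$
of order $(\theta(1)/\eta(1))^2$.

\begin{lem}\label{step}
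In this situation let $D\le N\le S$ with $N\unlhd K$. If $\theta$ is $Q$-invariant, then some $Q$-invariant $\nu\in\Irr(N\mid\eta)$ lies under $\theta$. For every $Q$-invariant $\nu\in\Irr(N\mid\eta)$ we have
$$M(S,\eta)\cong M(N,\eta)\perp M(S,\nu).$$
\end{lem}

\begin{proof}
The constituents of $\theta_N$ over $\eta$ form a single $IQ$-orbit, whose length divides $\theta(1)$. So the Hall $p'$-subgroup $Q$ of $IQ$ fixes one of them.

Write $\bar I=I/D$, $\bar R=R/D$ and $U=(I\cap N)/D$ additively, and put $U_0=(U\cap U^\perp)+\bar R$. We claim that $S_\nu$ is generated by $N$ and the preimage of $U+U^\perp$, and that $\langle\ ,\ \rangle_\nu$ agrees with $\langle\ ,\ \rangle_\eta$ on $U^\perp$. By the Clifford correspondence we may assume for this that $S=I$, and then that $D$ is central and $\eta$ is linear and faithful. Now $\nu$ is determined by its restriction to $Z(N)$, the preimage of $U\cap U^\perp$. So its stabilizer corresponds to $(U\cap U^\perp)^\perp=U+U^\perp$. An element $x$ in the preimage of $U^\perp$ centralizes $N$, and so acts as a scalar in any extension of $\nu$ to $N\langle x\rangle$. This gives the claim.

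It follows that
\begin{align*}
M(N,\eta)&\cong U/(U\cap U^\perp)\perp\Hyp(NI/I),\\
M(S,\nu)&\cong U^\perp/U_0\perp\Hyp(S/NI)\perp\Hyp\bigl(\bar I/(U+U^\perp)\bigr).
\end{align*}
The submodule $U_0/\bar R$ of $\bar I/\bar R$ has perpendicular $(U+U^\perp)/\bar R$, and is dual to $\bar I/(U+U^\perp)$. Also $(U+U^\perp)/U_0\cong U/(U\cap U^\perp)\perp U^\perp/U_0$. So the lemma follows from \eqref{split}.
\end{proof}

Let $\chi\in\Irr(K)$ have $p$-power degree. A \emph{flag} for $\chi$ along a series $(S_i)$ is a sequence of $Q$-invariant characters $\theta_i\in\Irr(S_i)$, each lying under the next, with $\theta_n=\chi$. Flags exist, since the number of distinct constituents of $\theta_i$ on $S_{i-1}$ is a power of $p$. The \emph{module} of the flag is
$$M(S_1,\theta_0)\perp\dots\perp M(S_n,\theta_{n-1}).$$
It has order $\chi(1)^2$. We write $\MM(\chi)$ for the set of isometry classes that arise in this way.

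\begin{lem}\label{indep}
The set $\MM(\chi)$ does not depend on the series. Its members are conjugate under $N_K(Q)$.
\end{lem}

\begin{proof}
By Lemma \ref{step}, inserting a term in a series does not change the set. So it is enough to compare chief series. Any two of these are joined by a sequence of chief series in which neighbours differ in a single term. Deleting that term leaves a series, because the new factor is a product of two minimal normal subgroups. This proves the first statement.

Two flags along the same series are $K$-conjugate, as one sees by applying Clifford's theorem from the top down. Since $Q$ is a Hall $p'$-subgroup of the stabilizer of each flag, they are conjugate under $N_K(Q)$.
\end{proof}

\begin{lem}\label{cliff}
Let $N\unlhd K$. The members of $\MM(\chi)$ are exactly the modules
$$M_0\perp\Hyp\bigl(\Delta(K,K_\theta)\bigr),$$
where $\theta$ is a $Q$-invariant irreducible constituent of $\chi_N$, and $M_0\in\MM(\psi)$ for the Clifford correspondent $\psi\in\Irr(K_\theta\mid\theta)$ of $\chi$.
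\end{lem}

\begin{proof}
Take a series through $N$, and put $T=K_\theta$. The Clifford correspondence matches the flags $(\theta_i)$ for $\chi$ that contain $\theta$ with the flags $(\psi_i)$ for $\psi$ along $(T\cap S_i)$. They agree up to $N$. Above $N$, the stabilizer of $\theta_{i-1}$ in $S_i$ is the product of $S_{i-1}$ with the stabilizer of $\psi_{i-1}$ in $T\cap S_i$, and the two forms agree. Hence
$$M(S_i,\theta_{i-1})\cong M(T\cap S_i,\psi_{i-1})\perp\Hyp\bigl(S_i/(T\cap S_i)S_{i-1}\bigr),$$
and we add over $i$.
\end{proof}

Next we pass from a subgroup to the whole group. We fix notation for a maximal subgroup $J$ of $K$ of $p$-power index. Let $L$ be its core and $X=N/L$ the minimal normal subgroup of $K/L$, so that $K=NJ$ and $N\cap J=L$. If $J>L$, let $R/L$ be a minimal normal subgroup of $J/L$. It is an abelian $p'$-group, with $C_X(R)=1$ and $N_K(R)=J$.

We use the following fact \cite[Lemma 2.11(a)]{I18}, valid for any normal subgroup $A$ of a group $AB$.
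\begin{itemize}
\item[$(*)$] If $\theta\in\Irr(A)$ is $AB$-invariant and $\theta_{A\cap B}$ is irreducible, then restriction is a bijection from $\Irr(AB\mid\theta)$ onto $\Irr(B\mid\theta_{A\cap B})$.
\end{itemize}

\begin{lem}\label{max}
Assume that $Q\le J$ and that $\eta\in\Irr(L)$ is $K$-invariant. Let $\xi\in\Irr(J\mid\eta)$ have $p$-power degree, and let $M_0\in\MM(\xi)$. Then $\xi^K$ is reducible. Furthermore, there is $\chi\in\Irr(K\mid\eta)$ of $p$-power degree such that $M_0\perp M(N,\eta)\in\MM(\chi)$. Here $M(N,\eta)$ is either $0$ or $X$.
\end{lem}

\begin{proof}
The form of $\eta$ on the chief factor $X$ is zero or non-degenerate. In each case we find a $K$-invariant $\theta\in\Irr(N\mid\eta)$ and an isomorphism of triples $(J,L,\eta)\to(K,N,\theta)$.

Suppose that the form is zero, so that $\eta$ extends to $N$. If $J=L$, then $K=N$ and we take any extension $\theta$. Otherwise exactly one extension $\theta$ is fixed by $R$, by coprime action, and it is $K$-invariant. The isomorphism is given by $(*)$. In particular $\xi$ extends to $K$, and $\xi^K$ is reducible.

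Suppose that the form is non-degenerate. Then $J>L$, and a unique $\theta\in\Irr(N)$ lies over $\eta$. What follows is the correspondence of \cite[Theorem 9.1]{I73} in a simple case. We may assume that $L$ is central and that $\eta$ is linear and faithful. Then $Z=N'$ has order $p$, and $N/Z=E/Z\times L/Z$, where $E/Z=[N/Z,R]\cong X$. The normal subgroup $E$ is extraspecial. It has exponent $p$, because $x\mapsto x^p$ is an $R$-invariant homomorphism from $E$ to $Z$.

The automorphisms of $E$ that centralize $Z$ form a group $X\rtimes\Sp(X)$. We may choose the complement $\Sp(X)$ to contain the image of $R$. It then contains the image of $J$, as $C_X(R)=1$. The character $\theta_E$ extends to the Weil character of $E\rtimes\Sp(X)$ \cite{Ge}, which we pull back to a character $\omega$ of $E\rtimes J$. The group $K$ is the quotient of $E\rtimes J$ that identifies the two copies of $Z$. By Gallagher's theorem, multiplication by $\omega$ is a bijection from $\Irr(B\mid\eta)$ onto $\Irr(NB\mid\theta)$ whenever $L\le B\le J$. These bijections form the required isomorphism.

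By reciprocity, $\xi^K$ corresponds under this isomorphism to $\bar\omega_J\,\xi$. The central involution of $\Sp(X)$ is not a scalar in the Weil representation, so $\omega_J$ is reducible. Hence $\xi^K$ is reducible.

In either case let $\chi$ correspond to $\xi$. By Lemma \ref{indep}, $M_0$ comes from a flag along a series of $J$ through $L$ whose terms below $L$ are normal in $K$. Keep the flag up to $L$, insert $\theta$, and transport the rest by the isomorphism. This gives a flag for $\chi$ with module $M_0\perp M(N,\eta)$.
\end{proof}

\begin{pro}\label{up}
Let $Q\le J\le K$. Let $\xi\in\Irr(J)$ have $p$-power degree, and let $M_0\in\MM(\xi)$. Then there are $\chi\in\Irr(K)$ of $p$-power degree, a symplectic $\F Q$-module $Y_1$ and an $\F Q$-module $Y_2$ such that
$$M_0\perp Y_1\perp\Hyp(Y_2)\in\MM(\chi)\qquad\text{and}\qquad Y_1\oplus Y_2\preceq\Delta(K,J),$$
and such that $\chi$ lies over the constituents of $\xi$ on the core of $J$. If $\xi^K$ is irreducible, we can take $\chi=\xi^K$ and $Y_1=0$.
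\end{pro}

\begin{proof}
We use induction on $|K|$. By \eqref{add} we may assume that $J$ is maximal, and we keep the notation $L,N,X,R$. Thus $\Delta(K,J)=X$. By Lemma \ref{cliff} there is a $Q$-invariant $\eta\in\Irr(L)$ under $\xi$ such that
$$M_0=M_1\perp\Hyp\bigl(\Delta(J,J_\eta)\bigr),\qquad M_1\in\MM(\xi_1),$$
where $\xi_1\in\Irr(J_\eta\mid\eta)$ is the Clifford correspondent. If $\eta$ is $K$-invariant, we are done by Lemma \ref{max}. So let $T=K_\eta<K$.

We claim that $T=(T\cap N)J_\eta$. If $J=L$, then $T=L$. Otherwise $R\le QL\le T$, and $R/L$ is a Hall $p'$-subgroup of the normal subgroup $(T\cap N)R/L$ of $T/L$. The claim now follows from the Frattini argument and $N_K(R)=J$. Hence $\Delta(T,J_\eta)=X_0$, where $X_0=(T\cap N)/L$. By \eqref{add}, as $\F Q$-modules,
$$\Delta(K,T)\cong\Delta(J,J_\eta)\oplus X/X_0 .$$

Induction applied to $J_\eta\le T$ gives $\chi_1\in\Irr(T\mid\eta)$ with $M_1\perp Y_1\perp\Hyp(Y)\in\MM(\chi_1)$ and $Y_1\oplus Y\preceq X_0$. By Lemma \ref{cliff}, the character $\chi=\chi_1^K$ and the module $Y_2=Y\oplus X/X_0$ are as required. If $\xi^K$ is irreducible, then so is $\xi_1^T$, and we can take $\chi_1=\xi_1^T$ and $Y_1=0$.
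\end{proof}

The following consequence is close to the results of \cite{D81}.

\begin{cor}\label{mono}
If $\chi\in\Irr(K)$ is monomial of $p$-power degree, then every member of $\MM(\chi)$ is hyperbolic.
\end{cor}

\begin{proof}
We have $\chi=\lambda^K$ for a linear character $\lambda$ of a subgroup containing $Q$, and $\MM(\lambda)=\{0\}$. Apply Proposition \ref{up} and Lemma \ref{indep}.
\end{proof}

Now let $\varphi\in\Irr(K)$ be primitive of $p$-power degree. It is homogeneous on every normal subgroup, so it has only one flag along each series. Hence $\MM(\varphi)$ has a single member $M$. A chief series shows that $M$ is the restriction to $Q$ of a semisimple $\F K$-module $V(\varphi)$ of order $\varphi(1)^2$, namely the sum of those chief factors on which the form is non-degenerate. The isomorphism type of $V(\varphi)$ is determined by $M$, since $M$ gives its Brauer character. The last lemma of this section belongs to the theory of Ferguson and Turull \cite{FT}; we include a proof.

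\begin{lem}\label{prim}
Let the simple module $X$ occur $m\ge1$ times in $V(\varphi)$. Then $M\cong V_Q\perp M'$, where $V$ is an anisotropic symplectic $\F K$-module that is a sum of $m$ copies of $X$, and $M'$ is a sum of restrictions of simple $\F K$-modules other than $X$.
\end{lem}

\begin{proof}
Put $C=C_K(X)$, and let $C_0$ be the intersection of all $B\unlhd K$ with $B\le C$ and $C/B\cong X$ as $K$-groups. Then $C/C_0$ is a direct sum of copies of $X$.

Let $S/D\cong X$ be any chief factor on which the form of the constituent $\eta$ of $\varphi_D$ is non-degenerate. Then $S\le C$. The map $c\mapsto\langle\,\cdot\,,c\rangle_\eta$ is a $K$-equivariant homomorphism from $C$ onto $\Irr(S/D)\cong X$, and its kernel meets $S$ in $D$. That kernel contains $C_0$, so $S\not\le C_0$.

Now compute $M$ along a series in which $C/C_0$ is one factor and all other factors are chief. By the previous paragraph, the other factors contribute no copy of $X$. The factor $C/C_0$ contributes $V=C/C_1$, where $C_1/C_0$ is the radical of the form of the constituent $\eta_0$ of $\varphi_{C_0}$.

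Suppose that $C_1\le U\le C$ with $U\unlhd K$, and that the form vanishes on $U/C_0$. Then the constituent of $\varphi_U$ extends $\eta_0$. It is $C$-invariant, by primitivity, so $U/C_0$ lies in the radical. Thus $V$ is anisotropic.
\end{proof}

\section{The odd primes}

This section is devoted to the following result.

\begin{thm}\label{main}
Let $H$ be a subgroup of an $M$-group $G$, and let $\varphi\in\Irr(H)$ be primitive of $p$-power degree. Then every simple constituent of $V(\varphi)$ is a composition factor of $\Delta(G,H)$. If $|G:H|$ is a power of $p$, then $V(\varphi)\preceq\Delta(G,H)$.
\end{thm}

Primitivity does not survive our reductions, so we follow a single $\F Q$-module instead. A \emph{configuration} consists of the following data.
\begin{itemize}
\item[(i)] A group $G$, a normal $p$-subgroup $Z$ and a $G$-invariant linear $\zeta\in\Irr(Z)$, such that every member of $\Irr(G\mid\zeta)$ is monomial.
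\item[(ii)] A subgroup $H\ge Z$ of $G$, a Hall $p'$-subgroup $Q$ of $H$, a character $\xi\in\Irr(H\mid\zeta)$ of $p$-power degree, and a module $M\in\MM(\xi)$.
\item[(iii)] A self-dual simple $\F Q$-module $\alpha$ that does not occur in $\Delta(G,H)$, such that $M_\alpha$ is non-zero and anisotropic.
\end{itemize}
We show in a series of lemmas that there are no configurations.

\begin{hyp}
A configuration is given for which $|G|+|G:Z|$ is as small as possible. Subject to this, $|H|$ is as small as possible.
\end{hyp}

\begin{lem}\label{l1}
The character $\xi$ is homogeneous on every normal subgroup of $H$.
\end{lem}

\begin{proof}
Let $N\unlhd H$, and write $M=M_0\perp\Hyp(\Delta(H,H_\theta))$ as in Lemma \ref{cliff}. Since $M_\alpha$ is anisotropic, $\alpha$ does not occur in $\Delta(H,H_\theta)$. So $(M_0)_\alpha=M_\alpha$, and by \eqref{add} the module $\alpha$ does not occur in $\Delta(G,H_\theta)$. Also $Z\le H_\theta$, because $Z$ acts by scalars in $\xi$. We obtain a configuration with $H_\theta$ in place of $H$, and so $H_\theta=H$.
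\end{proof}

\begin{lem}\label{l2}
The character $\zeta$ is faithful, and $O_{p'}(G)=1$.
\end{lem}

\begin{proof}
Put $P=O_{p'}(G)$. By Lemma \ref{l1}, $\xi_{H\cap P}=\xi(1)\nu$ with $\nu$ linear. Now $\det\xi$ restricts to $\nu^{\xi(1)}$, so $\nu$ extends to a linear character of $H$ of $p'$-order. Multiplying $\xi$ and its flags by the inverse of this extension changes neither $\zeta$ nor $M$. So we may assume that $H\cap P\le\ker\xi$.

Let $N=P\times\ker\zeta$. Then $H\cap N\le\ker\xi$, and we may view $\xi$ as a character of $HN/N$. A series through $H\cap N$ shows that $M$, and with it $\alpha$, is inflated from the image of $Q$, and that $M$ is the module of a flag in $HN/N$. The groups $N$ and $H\cap N$ have the same Sylow $p$-subgroup, so $\Delta(G/N,HN/N)$ has the same composition factors as $\Delta(G,H)$. Condition (i) passes to $G/N$. We obtain a configuration in $G/N$, and so $N=1$.
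\end{proof}

In particular, $Z$ is central in $G$.

\begin{lem}\label{l3}
Every abelian normal subgroup of $G$ lies in $Z$.
\end{lem}

\begin{proof}
Otherwise there is an abelian normal subgroup $A>Z$. It is a $p$-group by Lemma \ref{l2}, so $Q$ is a Hall $p'$-subgroup of $K=HA$. By \eqref{add}, $\alpha$ occurs in neither $\Delta(G,K)$ nor $\Delta(K,H)$. Proposition \ref{up} therefore gives $\chi\in\Irr(K\mid\zeta)$ of $p$-power degree and $M_1\in\MM(\chi)$ with $(M_1)_\alpha\cong M_\alpha$.

Apply Lemma \ref{cliff} to $A\unlhd K$. We get a $Q$-invariant $\lambda\in\Irr(A\mid\zeta)$, a character $\psi\in\Irr(K_\lambda\mid\lambda)$ and $M_2\in\MM(\psi)$ such that $M_1=M_2\perp\Hyp(\Delta(K,K_\lambda))$. As in Lemma \ref{l1}, $\alpha$ does not occur in $\Delta(K,K_\lambda)$, and $(M_2)_\alpha\cong M_\alpha$. Since
$$\Delta(G_\lambda,K_\lambda)\preceq\Delta(G,K_\lambda)=\Delta(G,K)\oplus\Delta(K,K_\lambda),$$
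the module $\alpha$ does not occur in $\Delta(G_\lambda,K_\lambda)$ either.

Finally, every $\tau\in\Irr(G_\lambda\mid\lambda)$ is monomial (compare \cite[Problem 6.11]{I76}). Indeed, by (i) we have $\tau^G=\mu^G$ for a linear character $\mu$ of a subgroup $J$. After conjugating, $\mu$ and $\lambda$ agree on $J\cap A$. Then $\mu$ and $\lambda$ combine to a linear character $\mu_1$ of $J_\lambda A$, and $|J:J_\lambda|\le|A:J\cap A|$. So $\mu_1^G$ contains $\mu^G$ and has no larger degree. It follows that $\mu_1^G=\tau^G$, and hence that $\mu_1$ induces $\tau$.

Thus $G_\lambda,A,\lambda,K_\lambda,Q,\psi,M_2,\alpha$ form a configuration. This contradicts the Inductive Hypothesis.
\end{proof}

\begin{lem}\label{l4}
We have $G=Z$.
\end{lem}

\begin{proof}
Let $E$ be the Fitting subgroup of $G$, which is a $p$-group. As $C_G(E)\le E$, it is enough to show that $E=Z$. Assume that $E>Z$.

By Lemma \ref{l3}, $Z(E)=Z$. If $E$ had class $c\ge3$, the $(c-1)$-th term of its lower central series would be abelian and non-central. So $V=E/Z$ is abelian. The form $\zeta([x,y])$ on $V$ is non-degenerate, and by Lemma \ref{l3} it vanishes on no non-trivial $G$-invariant subgroup. If $V$ had exponent $p^e$ with $e\ge2$, it would vanish on the $p^{e-1}$-th powers. So $V$ is a non-zero anisotropic symplectic $\F G$-module. In particular $G>E$.

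Let $R/E$ be a minimal normal subgroup of $G/E$. It is a $p'$-group. Let $Q_1$ be a Hall $p'$-subgroup of $G$ and put $R_1=Q_1\cap R$. Then $[V,R]=[V,R_1]$ is non-zero, for otherwise $R_1$ would centralize $E$.

Proposition \ref{up}, applied to the character $\zeta\times1$ of $Z\times Q_1$, gives $\chi\in\Irr(G\mid\zeta)$ of $p$-power degree. It is monomial by (i). Along a series in which $Z<E<R$ are consecutive terms, a flag for $\chi$ has module $V\perp Y$, where $R_1$ acts trivially on $Y$. This $\F Q_1$-module is hyperbolic by Corollary \ref{mono}. Hence so is its summand $[V\perp Y,R_1]=[V,R]$. By Theorem \ref{dade}, $[V,R]$ is a hyperbolic $\F G$-module. This is impossible, since it is non-zero and anisotropic.
\end{proof}

Lemma \ref{l4} makes $\xi$ linear, so that $M=0$. This contradicts (iii), and therefore no configuration exists.

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q$ be a Hall $p'$-subgroup of $H$, and let $\MM(\varphi)=\{M\}$. Let $X$ occur $m\ge1$ times in $V(\varphi)$. Take $V$ from Lemma \ref{prim} and $\alpha$ from Lemma \ref{fong}. As $\alpha$ occurs in no other simple $\F H$-module, $M_\alpha=V_\alpha$. This module is anisotropic and has length $m$.

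With $Z=1$ and $\xi=\varphi$, conditions (i) and (ii) hold. So (iii) fails, which means that $\alpha$ occurs in $\Delta(G,H)$. By the choice of $\alpha$, the module $X$ is a composition factor of $\Delta(G,H)$.

Now let $|G:H|$ be a power of $p$. Then $Q$ is a Hall $p'$-subgroup of $G$. By Proposition \ref{up} and Corollary \ref{mono}, there is a symplectic $Y_1\preceq\Delta(G,H)$ such that $M_\alpha\perp(Y_1)_\alpha$ is hyperbolic. Let $r$ be the length of $(Y_1)_\alpha$. A submodule equal to its own perpendicular has length $(m+r)/2$ and meets $M_\alpha$ trivially, so $m\le r$. Since $\alpha$ occurs only once in $X$, the module $X$ occurs at least $m$ times in $\Delta(G,H)$.
\end{proof}

\section{Proof of Theorem A}

It remains to deal with the prime $2$ when the index is odd. The argument works for any prime $p$. It follows the lines of Isaacs' theory of nuclei (see \cite{I18}), and we make no claim of novelty for it.

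We use the following properties of $p$-special characters (see \cite{Ga} and Chapter 2 of \cite{I18}). They have $p$-power degree. Their constituents on normal subgroups are $p$-special, and their restrictions to subgroups of $p'$-index are irreducible and $p$-special. If $D\unlhd S$ has $p'$-index and $\eta\in\Irr(D)$ is $p$-special and $S$-invariant, then exactly one $p$-special character of $S$ lies over $\eta$, and it extends $\eta$. Finally, a primitive character $\varphi$ is uniquely a product $\prod_p\varphi_p$ of $p$-special characters, and these are primitive.

\begin{lem}\label{nuc}
Let $W$ have $p'$-index in $G$. Let $\gamma\in\Irr(W)$ be primitive and $p$-special, and assume that it extends to no larger subgroup of $G$. Then $\chi=\gamma^G$ is irreducible. If $\chi=\psi^G$ with $\psi\in\Irr(J)$, then $\psi$ is induced from a $G$-conjugate of $\gamma$.
\end{lem}

\begin{proof}
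We begin with an observation.
\begin{itemize}
\item[$(**)$] If $S/D$ is a chief factor of $G$ such that $D\le W$ and the constituent $\eta$ of $\gamma_D$ is $G$-invariant, then $S\le W$.
\end{itemize}
This is clear if $S/D$ is a $p$-group. Otherwise the $p$-special extension $\theta$ of $\eta$ to $S$ is $G$-invariant, and by uniqueness $\theta_{W\cap S}$ is the constituent of $\gamma_{W\cap S}$. By $(*)$, $\gamma$ extends to $WS$, and so $S\le W$.

We use induction on $|G|$, and may assume that $W<G$. By $(**)$, every chief series of $G$ has a first term $S$ that lies in $W$ and on which the constituent $\theta$ of $\gamma$ is not $G$-invariant. Then $W\le T=G_\theta<G$. By induction $\gamma^T$ is irreducible, and so $\chi$ is irreducible by the Clifford correspondence.

For the second statement we may assume, by induction, that $J$ is maximal. Let $L$ be its core and $N/L$ the minimal normal subgroup of $G/L$. Choose the chief series through $L$. Suppose first that $S\le L$. After conjugating, $\psi$ lies over $\theta$. Its Clifford correspondent on $J\cap T$ then induces $\gamma^T$, and we are done by induction in $T$.

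So we may assume that $L\le W$ and that the constituent $\eta$ of $\gamma_L$ is $G$-invariant. Then $\psi$ lies over $\eta$. If $\eta$ had a $G$-invariant extension to $N$, then $\psi$ would extend to $G$ by $(*)$, and $\psi^G$ would be reducible. Hence $X=N/L$ is a $p$-group. Also, the form of $\eta$ on $X$ is non-degenerate, by the first case in the proof of Lemma \ref{max}, which did not use that $p$ is odd. So $J>L$, and we choose $R$ as in that lemma.

The unique character of $N$ over $\eta$ is $G$-invariant. Two applications of $(**)$ give $NR\le W$. The constituent $\tau$ of $\gamma_{NR}$ is the $p$-special extension of that character. So $\tau$ is $G$-invariant, of degree $|X|^{1/2}\eta(1)$, and $\chi_{NR}=(\psi_R)^{NR}$ is a multiple of $\tau$.

Let $\rho$ be an irreducible constituent of $\psi_R$. It extends $\eta$, because $\eta$ extends to $R$ and $R/L$ is abelian. Comparing degrees, we get $\rho^{NR}=|X|^{1/2}\tau$, which has norm $|X|$. In Mackey's formula for this norm each double coset contributes at most $1$, as $\rho_L$ is irreducible. But the number of double cosets is the number of $R$-orbits on $X$, which is less than $|X|$. This contradiction proves the lemma.
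\end{proof}

\begin{cor}\label{coprime}
If $H$ has $p'$-index in an $M$-group $G$ and $\varphi\in\Irr(H)$ is primitive, then $p\nmid\varphi(1)$.
\end{cor}

\begin{proof}
We may assume that $\varphi=\varphi_p$. Let $W$ be maximal among the subgroups to which $\varphi$ extends, and let $\gamma$ be an extension. By Mackey's formula $\gamma$ is primitive. Its $p$-special factor also extends $\varphi$, by the uniqueness of the factorization, so we may take $\gamma$ to be $p$-special. By Lemma \ref{nuc}, $\gamma^G$ is irreducible, and so it is induced from a linear character. By the same lemma, this linear character is induced from a conjugate of $\gamma$. Hence $\gamma(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $p$ be an odd prime, and let $X_1,\dots,X_t$ be the distinct simple constituents of $V(\varphi_p)$, with multiplicities $m_1,\dots,m_t$. Then
$$\varphi(1)_p^2=\prod_i|X_i|^{m_i}.$$
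By Lemmas \ref{prim} and \ref{mult}, each $X_i$ is non-trivial and each $m_i$ is at most $2$. By Theorem \ref{main}, each $X_i$ is a composition factor of $\Delta(G,H)=\Delta(G,S)\oplus\Delta(S,H)$. The composition factors of $\Delta(G,S)$ are trivial, so each $X_i$ occurs in $\Delta(S,H)$. Hence $\prod_i|X_i|$ divides $|S:H|$. As $m_i\le2$, so does $\varphi(1)_p$. This proves (a).

Part (b) follows from (a) and Corollary \ref{coprime} for $p=2$.

If $|H|$ is odd, then $\varphi(1)$ is odd, and all $m_i$ equal $1$ by Lemma \ref{mult}. So $\varphi(1)^2$ divides $|S:H|$. If $|G:H|$ is a power of an odd prime $p$, then $\varphi(1)$ is a power of $p$ by (b). The last statement of Theorem \ref{main} now gives $V(\varphi)\preceq\Delta(S,H)$. This proves (c).
\end{proof}

\begin{proof}[Proof of Corollary B]
Let $\varphi\in\Irr(H)$ with $H\le S$. Then $\theta(1)=|S:H|\,\varphi(1)$, and $\varphi(1)^2$ divides $|S:H|$ by Theorem A(c). Since every irreducible character is induced from a primitive one, the last statement follows.
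\end{proof}

\begin{rem}\label{sharp}
Let $E$ be extraspecial of order $5^3$ and exponent $5$. Let a group $C$ of order $3$ centralize $Z(E)$ and act irreducibly on $V=E/Z(E)$. The group $H=E\rtimes C$ has characters of degree $5$. They are primitive, as $H$ has no subgroup of index $5$.

Now let $G=(E\circ E)\rtimes C$. By Lemma \ref{mult}, $V\perp V$ is not anisotropic, so $E\circ E$ contains an abelian normal subgroup $A$ of $G$ of order $5^3$. Each irreducible character of $G$ either comes from the metabelian group $G/Z(E)$ or is induced from a linear character of $AC$. Thus $G$ is an $M$-group, and $|G:H|=5^2$. So the exponent in Theorem A(c) cannot be raised.

We do not know whether $\varphi(1)^2$ divides $|G:H|$ for every subgroup of odd index. The only case left open by our proof is that of a simple module occurring twice in some $V(\varphi_p)$.
\end{rem}

\end{document}
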